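\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\gl}{\mathfrak{gl}}
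\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ab}{ab}

\begin{document}

\title{Cohomology jump loci detect formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group is $1$-formal if and only if the
tangent cones at the origin to its relative characteristic varieties coincide
with its resonance varieties. It is enough to test the adjoint representations
of the general linear groups, but the rank cannot be bounded. For coefficients
in a given variety of Lie algebras, we find the exact hypothesis under which
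the tangent cone theorem holds. For quasi-K\"ahler groups, formal or not, we
determine the Alexander invariant up to finite-dimensional error, and deduce a
Chen ranks formula. Finally, we construct nilpotent quasi-K\"ahler groups which
are not quasi-projective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec=intro}

Formality allows one to compute topological invariants from a cohomology ring,
and every such computation provides in return a test for formality. It is
natural to ask whether a given family of tests is complete. We answer this
question for the tests coming from the degree-one cohomology jump loci of a
finitely generated group $G$. We then turn to quasi-K\"ahler groups, where we
examine what these loci determine in the absence of formality, and what they
cannot see.

\subsection{Characteristic and resonance varieties}
Set $H_1=H_1(G,\C)$. The holonomy Lie algebra $\h=\h(G)$ is the quotient of the
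free Lie algebra $\bL(H_1)$ by the ideal generated by the image of the
comultiplication $\partial_G\colon H_2(G,\C)\to\bigwedge^2H_1$. The group $G$
is \emph{$1$-formal} if its complex Malcev Lie algebra $E_G$ is filtered
isomorphic to the degree completion $\widehat\h$.

Let $\rho\colon\BB\to\GL(V)$ be a rational representation of a complex linear
algebraic group, with differential $\theta\colon\bb\to\gl(V)$. For $k\ge1$,
and for a graded Lie algebra $\g$ generated by $\g_1=H_1$, put
\begin{align*}
\V_k(G,\rho)&=\{\rho'\in\Rep(G,\BB)\mid \dim H^1(G,{}_{\rho\rho'}V)\ge k\},\\
\R_k(\g,\theta)&=\{x\in\Rep(\g,\bb)\mid \dim H^1(\g,{}_{\theta x}V)\ge k\}.
\end{align*}
Here $\Rep$ denotes the variety of homomorphisms. The loci $\V_k(G,\rho)$ and
$\R_k(G,\theta):=\R_k(\h,\theta)$ are the relative characteristic and resonance
varieties of Dimca, Papadima and Suciu \cite[\S3]{DPS}. All these varieties,
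their analytic germs, and their tangent cones are taken with the reduced
structure. We say that the \emph{tangent cone formula} holds for $\rho$ if
\begin{equation}\label{eq=tcf}
TC_1(\V_k(G,\rho))=\R_k(G,\theta)\quad\text{for all $k\ge1$},
\end{equation}
as subsets of $\Hom(H_1,\bb)$.

\subsection{The tangent cone theorem and its converse}
The main result of \cite{DPS}, Theorem~A of that paper, states that if $G$ is
$1$-formal, then the germs of $\V_k(G,\rho)$ and $\R_k(G,\theta)$ at the origin
are isomorphic, and \eqref{eq=tcf} holds. Our main result is that each of these
conclusions characterizes $1$-formality, and that general linear groups suffice.

\begin{thm}\label{thm=A}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item\label{A1} $G$ is $1$-formal.
\item\label{A2} The germs $(\V_k(G,\rho),1)$ and $(\R_k(G,\theta),0)$ are
analytically isomorphic, for all $\BB$, $\rho$ and $k$.
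\item\label{A3} The tangent cone formula holds for all $\BB$ and $\rho$.
\item\label{A4} The tangent cone formula holds for the adjoint representation
of $\GL_n(\C)$, for infinitely many $n$.
\item\label{A5} For infinitely many $n$, there is a non-zero rational
representation $\rho_n$ of $\GL_n(\C)$, with differential $\theta_n$, such that
$(\V_1(G,\rho_n),1)$ and $(\R_1(G,\theta_n),0)$ are analytically isomorphic.
\end{enumerate}
\end{thm}

No naturality or equivariance is asked of the isomorphisms in \eqref{A2} and
\eqref{A5}. In \eqref{A5} one may take the standard representation, which gives
the usual jump loci for local systems of rank $n$. One may also take the trivial
representation. This yields a converse to the theorem of Kapovich and Millson
\cite[Theorem~17.1]{KM}: the group $G$ is $1$-formal precisely when
$(\Rep(G,\GL_n(\C)),1)\cong(\Rep(\h,\gl_n(\C)),0)$ for all $n$.

The theorem of \cite{DPS} has been extended in several directions. Dimca and
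Papadima \cite{DP} treat higher degrees and finite models, Budur and Wang
\cite{BW} treat scheme structures and other base points, and Suciu
\cite{Su2,Su3} treats Koszul modules and strongly formal spaces. These works
deduce the shape of the jump loci from formality, or from a model. To our
knowledge, no converse was available.

The hardest implication is \eqref{A4}$\Rightarrow$\eqref{A1}, whose hypothesis
is only an equality of sets. From it we deform a configuration of submodules in
a suitable $\h$-module. We then recover the group algebra of $G$ from that
configuration, by the coordinatization method of von Staudt and von Neumann
\cite{vN}. We do not know whether the standard representation can replace the
adjoint one in \eqref{A4}.

Theorem~\ref{thm=A} is optimal with respect to rank. For every $n$, there is a
non-$1$-formal group satisfying \eqref{A2} and \eqref{A3} for all
$\BB\subseteq\GL_n(\C)$ and all $\rho$; see Example~\ref{ex=sharp}.

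\subsection{Partial formality}
When the coefficients are restricted, less than $1$-formality is needed. Let
$\fV$ be a variety of complex Lie algebras, that is, a class defined by
identities, and assume it contains the abelian ones. Write $L_\fV$ for the
largest quotient of $L$ lying in $\fV$; if $L$ is complete, we divide by a
closed ideal. Call $G$ \emph{$\fV$-formal} if $(E_G)_\fV$ is filtered isomorphic
to the degree completion of $\h_\fV$.

\begin{thm}\label{thm=B}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item\label{B1} $G$ is $\fV$-formal.
\item\label{B2} $(\V_k(G,\rho),1)\cong(\R_k(G,\theta),0)$ for all $k$, whenever
$V\rtimes_\theta\bb\in\fV$.
\item\label{B3} The tangent cone formula holds whenever
$V\rtimes_\theta\bb\in\fV$.
\end{enumerate}
\end{thm}

For instance, the rank one loci $\V_k(G)=\V_k(G,\id_{\C^*})$ only require
formality with respect to metabelian Lie algebras. This is strictly weaker than
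$1$-formality, again by Example~\ref{ex=sharp}.

\subsection{Pencils and Chen ranks}
A \emph{quasi-compact K\"ahler manifold} is the complement $M$ of a normal
crossing divisor in a compact, connected K\"ahler manifold. Its fundamental
group $G$ is called \emph{quasi-K\"ahler}. Building on work of Arapura \cite{A},
Theorem~C of \cite{DPS} describes the resonance varieties of $G$ in terms of
pencils $M\to C$, provided $G$ is $1$-formal. The sets $\V_k(G)$ are now
understood without that hypothesis, at least for quasi-projective $M$; see
\cite{ACM}.

We determine the module which underlies these sets, namely the Alexander
invariant $B_G=(G'/G'')\otimes\C$ over $\C G_{\ab}$. This gives access to the
Chen ranks $\vartheta_q(G)$, the ranks of the lower central series quotients of
$G/G''$. Admissible maps and their orbifold groups are recalled in
\S\ref{ss=pencils}.

\begin{thm}\label{thm=C}
Let $M$ be a quasi-compact K\"ahler manifold, and $G=\pi_1(M)$. There are
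finitely many admissible maps $f_\alpha\colon M\to C_\alpha$, with orbifold
groups $\Pi_\alpha$, such that the following hold.
\begin{enumerate}
\item\label{C1} The map $B_G\to\bigoplus_\alpha B_{\Pi_\alpha}$ has
finite-dimensional kernel and cokernel.
\item\label{C2} For $q\gg0$, we have
$\vartheta_q(G)=\sum_\alpha\vartheta_q(\pi_1(C_\alpha))$. Explicitly,
\[
\vartheta_q(G)=\sum\left[(q-1)\binom{m+q-2}{q}
-\varepsilon\binom{m+q-3}{q-2}\right].
\]
This sum runs over the components of $\V_1(G)$ through $1$ of dimension $m>0$,
with $\varepsilon=1$ if the component comes from a compact curve, and
$\varepsilon=0$ otherwise.
\end{enumerate}
\end{thm}

For complements of hyperplane arrangements, Part~\eqref{C2} is a conjecture of
Suciu \cite{Su1}. After work of Cohen and Schenck \cite{CS}, it was recently
proved by Aprodu, Farkas, Raicu and Suciu \cite{AFRS2,AFRS3}, with the explicit
range $q\ge\max\{2,b_1(G)-1\}$. Their method applies to $1$-formal groups with
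separable resonance \cite{AFRS1}. Among non-formal groups, the pure elliptic
braid groups are computed in \cite{Su2}. Theorem~\ref{thm=C} needs neither
formality nor separability. On the other hand, it gives no explicit range
for~$q$.

\subsection{Serre's question}
Serre asked which groups are \emph{quasi-projective}, that is, fundamental
groups of smooth, connected, complex quasi-projective varieties. The
obstructions in \cite[Theorem~C]{DPS} hold for all quasi-K\"ahler groups, and
the introduction of that paper asks whether this class is strictly larger. We
show that it is.

For a number field $F$ with ring of integers $\OO$, consider the two-step
nilpotent group
\[
G_F=\left\{\left.\begin{pmatrix}1&x&z\\0&1&y\\0&0&I_2\end{pmatrix}
\in\GL_4(\OO)\ \right|\ x\in\OO,\ \ y,z\in\OO^2\right\}.
\]

\begin{thm}\label{thm=D}
Let $F$ be a number field.
\begin{enumerate}
\item\label{D1} If $F$ is totally imaginary, then $G_F$ is quasi-K\"ahler.
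\item\label{D2} $G_F$ is quasi-projective if and only if $F$ contains a CM field.
\end{enumerate}
In particular, for $F=\Q[t]/(t^4+t+1)$ the group $G_F$ is quasi-K\"ahler, but
not quasi-projective.
\end{thm}

The use of tori with a large field of endomorphisms, and of their Poincar\'e
bundles, comes from Voisin's work on the Kodaira problem \cite{V1,V2}. We do not
address the compact version of the question, for which see \cite{CHL,JL}.

\section{Malcev Lie algebras, gradings, and arcs}\label{sec=prelim}

In this section we give a criterion for $1$-formality, and we describe tangent
cones by means of arcs.

\subsection{Malcev completion}\label{ss=malcev}
Write $E=E_G$. We denote by $\Gamma_q$ the (closed) terms of a lower central
series, and by $I$ an augmentation ideal. The following facts are standard
\cite{Q,S}.

First, $E$ is the quotient of $\widehat\bL(H_1)$ by a closed ideal contained in
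$\Gamma_2$, whose quadratic parts span $\im\partial_G$. In particular, $\h$
surjects onto $\gr E$. Second, if $\mathfrak u$ is a finite-dimensional
nilpotent Lie algebra, then homomorphisms $G\to\exp\mathfrak u$ correspond
naturally to continuous homomorphisms $E\to\mathfrak u$. Third,
$\C G/I^\ell\cong U(E/\Gamma_\ell)/I^\ell$ and $\gr\C G\cong U(\gr E)$.

An \emph{Euler derivation} of a Lie algebra is a derivation inducing the
identity on the abelianization. For an augmented algebra, we ask that it
preserve $I$ and induce the identity on $I/I^2$. The idea of the next lemma
goes back to Sullivan \cite{S}. For the passage from associative to Lie
algebras, compare \cite{Sa,CPRW,SW}.

\begin{lemma}\label{lem=euler}
Let $L$ be the quotient of $E$ by a closed ideal contained in $\Gamma_2$.
\begin{enumerate}
\item\label{e1} If $L/\Gamma_\ell$ has an Euler derivation for all large $\ell$,
then there is a filtered isomorphism $\widehat{\gr L}\to L$ inducing the
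identity on $H_1$.
\item\label{e2} If $\C G/I^\ell$ has an Euler derivation, then so does
$E/\Gamma_\ell$.
\item\label{e3} If $\C G/I^\ell\cong U\h/I^\ell$ for all large $\ell$, then $G$
is $1$-formal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{e1}. The Euler derivations of the algebras $L/\Gamma_\ell$ form an
inverse system of non-empty, finite-dimensional affine spaces. Its limit is
non-empty, so $L$ has a continuous Euler derivation. This derivation acts on
$\gr_qL$ as multiplication by $q$, and its eigenspaces give the desired grading.

Part \eqref{e2}. Set $\n=E/\Gamma_\ell$. Symmetrization identifies $U\n$ with
$\bigoplus_jS^j\n$, as adjoint modules. Let $\pi\colon U\n\to\n$ be the
resulting projection. By naturality, $\pi(a_1\cdots a_q)$ is a multilinear Lie
polynomial in $a_1,\dots,a_q\in\n$. Hence $\pi(I^q)\subseteq\Gamma_q\n$, and
$\pi$ descends to $U\n/I^\ell$. If $\delta$ is an Euler derivation of this
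algebra, then
\[
\pi\delta[a,b]=[\pi\delta a,b]+[a,\pi\delta b],\qquad
\pi\delta a-a\in\Gamma_2\n,
\]
for $a,b\in\n$. So $\pi\delta$ is an Euler derivation of $\n$.

Part \eqref{e3}. The algebras $U\h/I^\ell$ are graded, so
$E\cong\widehat{\gr E}$, by \eqref{e1} and \eqref{e2}. Comparing dimensions, we
see that the epimorphism $U\h\to U(\gr E)$ is bijective. Thus $\h=\gr E$.
\end{proof}

\subsection{Arcs}
Set $\Lambda=\C[[t]]$. An \emph{arc} is a homomorphism
$\rho_t\colon G\to\BB(\Lambda)$ which is trivial modulo $t^a$, for a given
$a\ge1$. Modulo $t^{a+1}$ it has the form $1+t^ax$, with $x\in\Hom(H_1,\bb)$.
We call $x$ the \emph{direction} of the arc. If $Z\subseteq\Rep(G,\BB)$ is a
closed subvariety containing $1$, then $TC_1(Z)$ is the set of directions of
arcs lying in $Z$, as one sees by blowing up $Z$ at $1$.

Part \eqref{r2} below extends an inclusion due to Libgober \cite{Li}; compare
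\cite{BR}.

\begin{lemma}\label{lem=arcs}
Let $\rho_t$ be an arc, with direction $x$.
\begin{enumerate}
\item\label{r1} We have $x\in\Rep(\h,\bb)$.
\item\label{r2} We have $TC_1(\V_k(G,\rho))\subseteq\R_k(G,\theta)$. Equality
holds if the germs $(\V_k(G,\rho),1)$ and $(\R_k(G,\theta),0)$ are isomorphic.
\item\label{r3} If $\rho_t$ lies in $\V_k(G,\rho)$, where
$k=\dim H^1(\h,{}_{\theta x}V)$, then reduction modulo $t$ gives an isomorphism
$H^0(G,V\otimes\Lambda)\otimes_\Lambda\C\cong H^0(\h,{}_{\theta x}V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc gives a continuous homomorphism $E\to t^a\bb[[t]]$. Evaluating it on the
relations of $E$ and taking the coefficient of $t^{2a}$, we obtain \eqref{r1}.

For $i=0,1$, let $Z^i_t$ be the module of $i$-cocycles of $G$ with values in
$V\otimes\Lambda$. We claim that reduction embeds $Z^i_t/tZ^i_t$ in the space
$Z^i$ of $i$-cocycles of $\h$ with values in ${}_{\theta x}V$. Injectivity is
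clear, since a cocycle divisible by $t$ is $t$ times a cocycle. If $v\in Z^0_t$,
divide the equation $(\rho\rho_t(g)-1)v=0$ by $t^a$; this gives $\bar v\in Z^0$.
If $c\in Z^1_t$, then $(t^ac,\rho_t)$ is an arc for the group
$V\rtimes_\rho\BB$, with direction $(\bar c,x)$. By \eqref{r1}, this is a
homomorphism $\h\to V\rtimes_\theta\bb$, which means that $\bar c\in Z^1$.

Now, $\dim H^1=\dim Z^0+\dim Z^1-\dim V$, both for $\h$ and for $G$ over
$\C((t))$. This proves the inclusion in \eqref{r2}. In the situation of
\eqref{r3}, it forces both embeddings to be bijective.

Finally, $\R_k(G,\theta)$ is a cone. If the two germs are isomorphic, it is
isomorphic to its closed subvariety $TC_1(\V_k(G,\rho))$. The two then coincide,
because a surjective endomorphism of a Noetherian ring is injective.
\end{proof}

\begin{lemma}\label{lem=onto}
Let $\BB$ be unipotent, and let $\lambda\colon\bb\to H_1$ be a linear map
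vanishing on $[\bb,\bb]$. Suppose some arc has a direction $x$ with
$\lambda x=\id$. Then there is $\rho'\in\Rep(G,\BB)$ such that
$\lambda\circ\log\circ\rho'$ induces an automorphism of $H_1$.
\end{lemma}

\begin{proof}
The determinant of the induced endomorphism of $H_1$ is a regular function on
$\Rep(G,\BB)$. Along the arc it equals $t^{ab_1(G)}$ plus higher terms, so it
does not vanish identically.
\end{proof}

\section{Germs of jump loci under partial formality}\label{sec=partial}

In this section we prove Theorem~\ref{thm=B}. Recall that, in characteristic
zero, a variety $\fV$ is defined by multilinear identities. Hence it is stable
under tensoring with commutative algebras, and under passing to associated
graded Lie algebras.

\subsection{Comparison of germs}
We follow the method of Artin rings from \cite{GM,KM,DPS}.

\begin{prop}\label{prop=forward}
Let $\g$ be a graded Lie algebra generated by $\g_1=H_1$. Suppose there is a
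filtered isomorphism $\widehat{\g_\fV}\cong E_\fV$ inducing the identity on
$H_1$. If $V\rtimes_\theta\bb\in\fV$, then, for all $k$,
\[
(\V_k(G,\rho),1)\cong(\R_k(\g,\theta),0)\quad\text{and}\quad
TC_1(\V_k(G,\rho))=\R_k(\g,\theta).
\]
\end{prop}

\begin{proof}
Let $(A,\m)$ be an Artin local $\C$-algebra, and $P$ a finitely generated
$A$-module. The Lie algebra $\mathfrak u=(V\otimes P)\rtimes(\bb\otimes\m)$ is
nilpotent. It lies in $\fV$, being a subalgebra of
$(V\rtimes_\theta\bb)\otimes(A\oplus P)$, where $P^2=0$. We thus have natural
bijections
\begin{equation}\label{eq=artin}
\Hom(G,\exp\mathfrak u)\cong\Hom_{\rm cont}(E_\fV,\mathfrak u)
\cong\Hom(\g,\mathfrak u).
\end{equation}
For $P=0$, they identify the formal neighborhoods of the origin in the schemes
$\Rep(G,\BB)$ and $\Rep(\g,\bb)$, by an isomorphism tangent to the identity.

Let $\rho'$ and $x$ be corresponding $A$-points. Taking the fibers of
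\eqref{eq=artin} over them, we get a bijection
$Z^1(G,V\otimes P)\cong Z^1(\g,V\otimes P)$, natural in $P$. Moreover,
$Z^0(G,V\otimes P)=Z^0(\g,V\otimes P)$. Indeed, the image of $x$ is the Lie
algebra generated by $\log\rho'(G)$, and a nilpotent operator kills a vector
exactly when its exponential fixes it.

Cocycles are the solutions of linear equations whose coefficients are regular
functions. So there are coherent sheaves $\DD^0$, $\DD^1$ on $\Rep(G,\BB)$ such
that $Z^i(G,V\otimes P)=\Hom_A(\DD^i\otimes A,P)$, and likewise on
$\Rep(\g,\bb)$. By Yoneda's lemma, the two pull-backs to $A$ are isomorphic.

On both sides, the $k$-th jump locus is the set where the fiber of
$\DD^0\oplus\DD^1$ has dimension at least $k+\dim V$. It is therefore defined by
a Fitting ideal. Since Fitting ideals commute with base change, our formal
isomorphism matches the two ideals. This identifies the tangent cones, and
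$\R_k(\g,\theta)$ is its own tangent cone. By Artin approximation \cite{Ar}, the
two analytic germs are isomorphic, and so are their reductions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm=B}}
We may assume $H_1\ne0$. There is a canonical epimorphism
$\h_\fV\to\gr E_\fV$.

\eqref{B1}$\Rightarrow$\eqref{B2}. This epimorphism is bijective, for dimension
reasons. After composing with a graded automorphism of $\h_\fV$, we may thus
assume that the given isomorphism induces the identity on $H_1$. Now apply
Proposition~\ref{prop=forward}, with $\g=\h$.

\eqref{B2}$\Rightarrow$\eqref{B3}. This is Lemma~\ref{lem=arcs}\eqref{r2}.

\eqref{B3}$\Rightarrow$\eqref{B1}. For $\ell\ge2$, take
$\bb=\h_\fV/\Gamma_\ell$ and $\BB=\exp\bb$, and let $\rho$ be the trivial
representation of dimension one. Then $\R_1(G,\theta)=\Rep(\h,\bb)$, so the
projection $\h\to\bb$ is the direction of an arc. Lemma~\ref{lem=onto} provides
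a homomorphism $E\to\bb$ which is onto the abelianization, hence onto. It factors
through $E_\fV/\Gamma_\ell$, whose dimension is at most $\dim\bb$. Therefore
$E_\fV/\Gamma_\ell\cong\h_\fV/\Gamma_\ell$, for all $\ell$. It follows that
$\gr E_\fV=\h_\fV$, and Lemma~\ref{lem=euler}\eqref{e1} finishes the proof.
\qed

\section{Jump loci for general linear groups}\label{sec=gl}

In this section we prove Theorem~\ref{thm=A}. If $\h$ is abelian, then so is
$E$, and $G$ is $1$-formal. We assume from now on that $\h$ is not abelian.

\subsection{A module with few endomorphisms}
Fix $\ell\ge3$, and set
\[
\n=\h/\Gamma_\ell,\qquad U=U\n,\qquad R=U/I^\ell=U\h/I^\ell .
\]
The algebra $U$ inherits a grading from $\h$, which we call \emph{weight}. The
ideal $I^q$ is spanned by the elements of weight at least $q$. We write $\ord$
for the order in the Poincar\'e--Birkhoff--Witt filtration. It is additive on
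products of non-zero elements, and is bounded by the weight. All modules are
left modules.

\begin{lemma}\label{lem=rigid}
There is a finite-dimensional $U$-module $Y$, and a submodule $P\cong R^3$, with
the following property. For each submodule $K\subseteq P$, every homomorphism
$Y\to Y/K$ vanishes on $K$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be a basis of $\n_1$. Let $z\in\n$ be a non-zero element of
top weight $w$; it is central, and $2\le w<\ell$. Set $e=2\ell^2$, and
\[
p=\sum_{\mu=0}^d z^{e(d-\mu)}x_\mu^{we\mu},
\]
where the term with $\mu=0$ is $z^{ed}$. Then $p$ is homogeneous of weight
$s=wed$. Its $\mu$-th term has order $o_\mu=ed+(w-1)e\mu$, so $\ord p=s$.

\smallskip
\emph{Step 1. If $u$ is homogeneous of weight less than $\ell$, and $pu\in Up$,
then $u$ is central.}

Write $pu=u'p$, with $u'$ of the same weight as $u$. For $x\in\n_1$, the element
$\ad_x^ju$ has order less than $\ell$ and weight at least $j$. Hence it vanishes
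for $j\ge\ell^2$. The formula
\begin{equation}\label{eq=binom}
x^fu=\sum_j\binom fj(\ad_x^ju)\,x^{f-j}
\end{equation}
then shows that $x^fu-u'x^f\in Ux^{f-\ell^2}$, for $f\ge\ell^2$. Consequently,
the $\mu$-th summand in
\[
0=pu-u'p=\sum_{\mu=0}^d z^{e(d-\mu)}
\big(x_\mu^{we\mu}u-u'x_\mu^{we\mu}\big)
\]
is either zero, or has order in $[o_\mu-\ell^2,o_\mu+\ell)$. These intervals are
disjoint, so all summands vanish. For $\mu=0$, we get $u=u'$. For $\mu\ge1$, we
get $[x^f,u]=0$, where $x=x_\mu$ and $f=we\mu$.

Suppose $[x,u]\ne0$, and let $j\ge1$ be maximal with $\ad_x^ju\ne0$. By
\eqref{eq=binom}, applied to $\ad_x^{j-1}u$, we have
\[
0=\ad_x^{j-1}[x^f,u]=[x^f,\ad_x^{j-1}u]=f(\ad_x^ju)x^{f-1},
\]
which is absurd. So $u$ commutes with all $x_\mu$.

\smallskip
\emph{Step 2. Construction of $Y$ and $P$.}

For $i=1,2,3$, set $b_i=z^{ed+\ell-i\ell}x_1^{wi\ell}$. These elements have the
same weight $D=s+w\ell$, and $\ord b_i=ed+\ell+(w-1)i\ell$. Let
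\[
L=Up+I^{D+\ell},\qquad Y=U/L,
\]
and let $P\subseteq Y$ be generated by $b_1,b_2,b_3$.

If $c_i\ne0$ has weight less than $\ell$, then $\ord(c_ib_i)$ lies in
$[\ord b_i,\ord b_i+\ell)$. These three intervals are disjoint. They lie below
$s$, since $ed\ge5\ell$. On the other hand, non-zero elements of $Up$ have order
at least $s$. So, for $c_i$ of weight less than $\ell$, the relation
$\sum c_ib_i\in Up$ forces all $c_i$ to vanish. Since $I^\ell b_i\subseteq L$,
we conclude that $P\cong R^3$.

\smallskip
\emph{Step 3. Homomorphisms $Y\to Y/K$.}

Write $K=L'/L$, so that $L'\subseteq Up+I^D$. A homomorphism $Y\to U/L'$ is
right multiplication by some $u\in U$ with $Lu\subseteq L'$. In particular,
$pu\in Up+I^D$. As $D\ge s+\ell$, Step~1 applies to the components of $u$ of
weight less than $\ell$. Thus $u=u^0+u^1$, with $u^0$ central and
$u^1\in I^\ell$. Every element of $K$ is represented by some $v\in L'\cap I^D$,
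and
\[
vu=u^0v+vu^1\in L'+I^{D+\ell}=L'.\qedhere
\]
\end{proof}

\subsection{Deforming submodules}
Given $a\ge1$, a \emph{lattice} is a free $\Lambda$-module $\wt W$ of finite
rank, with a linear action of $G$ which is trivial modulo $t^a$. We say that it
\emph{lifts} an $\h$-module $W$ if $\wt W/t\wt W=W$, and each operator
$t^{-a}(g-1)$ reduces to the action of the class of $g$ in $H_1=\h_1$. A
\emph{sublattice} is a $G$-stable $\Lambda$-direct summand.

\begin{lemma}\label{lem=lift}
Assume condition \eqref{A4} of Theorem~\ref{thm=A}. Let $\KK$ be a finite set of
submodules of $P$, containing $0$. Then, for some $a$, there is a lattice
$\wt Y$ lifting $Y$, with sublattices $\wt K$ lifting the modules $K\in\KK$,
such that $K\subseteq K'$ implies $\wt K\subseteq\wt K'$.
\end{lemma}

\begin{proof}
Let $W$ be the direct sum of the modules $Y/K$, for $K\in\KK$, and of a trivial
module, chosen so that \eqref{eq=tcf} holds for the adjoint representation of
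$\GL(W)$. Let $x\colon\h\to\gl(W)$ be the action, and set
$k=\dim H^1(\h,\End W)$. Note that $k\ge1$, since $\End W$ has a trivial
summand.

By \eqref{eq=tcf}, $x$ is the direction of an arc in $\V_k(G,\Ad)$. This arc is
a lattice $\wt W$ lifting $W$. By Lemma~\ref{lem=arcs}\eqref{r3}, the
$\Lambda$-algebra $\End_G(\wt W)$ reduces modulo $t$ to $\End_\h(W)$. Since
$\Lambda$ is complete, orthogonal idempotents lift. We obtain lattices $\wt Y_K$
lifting $Y/K$, such that
\begin{equation}\label{eq=homs}
\Hom_G(\wt Y_K,\wt Y_{K'})\otimes_\Lambda\C=\Hom_\h(Y/K,Y/K')
\quad\text{for all $K,K'\in\KK$}.
\end{equation}

Set $\wt Y=\wt Y_0$, and lift each projection $Y\to Y/K$ to a $G$-map
$\pi_K\colon\wt Y\to\wt Y_K$. This map is onto, by Nakayama's lemma, and its
kernel $\wt K$ is a sublattice lifting $K$.

Let $K\subseteq K'$. By Lemma~\ref{lem=rigid}, every homomorphism $Y\to Y/K'$
factors through $Y/K$. By \eqref{eq=homs} and Nakayama's lemma, every $G$-map
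$\wt Y\to\wt Y_{K'}$ factors through $\pi_K$. This applies to $\pi_{K'}$, and so
$\wt K\subseteq\wt K'$.
\end{proof}

If $K$, $K'$ and their sum belong to $\KK$, and the sum is direct, then
\begin{equation}\label{eq=sums}
\wt{K\oplus K'}=\wt K\oplus\wt K',
\end{equation}
because the natural map from right to left is bijective modulo $t$.

\subsection{Proof of Theorem~\ref{thm=A}, \eqref{A4}$\Rightarrow$\eqref{A1}}
The algebra $R$ is defined over $\Q$. So it has a basis $r_1=1,r_2,\dots,r_N$
with integer structure constants. Let $c\ge1$ bound their absolute values, and
put
\[
\Sigma=\Big\{\sum n_ir_i\ \Big|\ n_i\in\Z,\ |n_i|\le c\Big\}.
\]
Let $e_1,e_2,e_3$ be the standard basis of $P=R^3$. For $r,s\in\Sigma$ and
$i<j$, consider the submodules
\[
P_i=Re_i,\qquad D_{ij}(r)=R(e_i-re_j),\qquad H(r,s)=R(e_1-re_2-se_3).
\]
Apply Lemma~\ref{lem=lift} to the set $\KK$ of all sums of these submodules.

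By \eqref{eq=sums}, we have $\wt P=\wt P_1\oplus\wt P_2\oplus\wt P_3$ and
$\wt D_{ij}(r)\oplus\wt P_j=\wt P_i\oplus\wt P_j$. Writing maps on the right, we
infer that
\[
\wt D_{ij}(r)=\{v-v\phi_{ij}(r)\mid v\in\wt P_i\},
\]
for a unique $G$-map $\phi_{ij}(r)\colon\wt P_i\to\wt P_j$. This map lifts right
multiplication by $r$.

\smallskip
\emph{Products.} Suppose $r,s,rs\in\Sigma$. The identity
$e_1-rse_3=(e_1-re_2)+r(e_2-se_3)$ gives
$\wt D_{13}(rs)\subseteq\wt D_{12}(r)\oplus\wt D_{23}(s)$. This means that
\[
\phi_{13}(rs)=\phi_{12}(r)\phi_{23}(s).
\]
Identify the three lattices $\wt P_i$ by means of the isomorphisms
$\phi_{12}(1)$ and $\phi_{23}(1)$. Taking $r=1$ or $s=1$, we see that the three
maps $\phi_{ij}(r)$ become one endomorphism $\phi(r)$ of $\wt P_1$. It satisfies
$\phi(1)=\id$ and $\phi(rs)=\phi(r)\phi(s)$.

\smallskip
\emph{Sums.} Suppose $r,s,r+s\in\Sigma$. The module $H(r,s)$ is a complement to
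$P_2\oplus P_3$, and lies in both $D_{12}(r)\oplus P_3$ and
$D_{13}(s)\oplus P_2$. Hence
\[
\wt H(r,s)=\{(v,-v\phi(r),-v\phi(s))\mid v\in\wt P_1\}.
\]
It also lies in $D_{13}(r+s)\oplus D_{23}(1)$, because
\[
e_1-re_2-se_3=(e_1-(r+s)e_3)-r(e_2-e_3).
\]
The lifted inclusion says that $\phi(r+s)=\phi(r)+\phi(s)$.

\smallskip
It follows that $\phi(\sum n_ir_i)=\sum n_i\phi(r_i)$ on $\Sigma$, and that the
operators $\phi(r_i)$ satisfy the multiplication table of $R$. They make
$\wt P_1$ into a right $R\otimes\Lambda$-module. This module is free of rank
one, since its reduction is. The action of $G$ commutes with it, and so is given
by left multiplications.

We have produced an arc in $\Rep(G,R^\times)$ whose direction is the inclusion
$H_1\subset R$. Let $\mathfrak r=I/I^\ell$ be the radical of $R$. Projecting
$R^\times=\C^*\times(1+\mathfrak r)$ onto the second factor does not change this
direction. By Lemma~\ref{lem=onto}, there is a homomorphism
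$G\to1+\mathfrak r$ inducing an isomorphism $H_1\to\mathfrak r/\mathfrak r^2$.
It extends to an epimorphism $\C G/I^\ell\to R$. This is an isomorphism, since
$U\h$ surjects onto $\gr\C G$. As $\ell\ge3$ was arbitrary,
Lemma~\ref{lem=euler}\eqref{e3} shows that $G$ is $1$-formal. \qed

\subsection{Proof of Theorem~\ref{thm=A}, \eqref{A5}$\Rightarrow$\eqref{A1}}
First note that $H^1(G,W)\ne0$, for every non-zero unipotent module $W$. Indeed,
if $N$ is the kernel of an epimorphism $G\to\Z$, then this space contains
$H^1(\Z,W^N)\ne0$. Thus $Z=\V_1(G,\rho_n)$ contains all unipotent
representations of rank $n$. In the same way, $\R_1(G,\theta_n)$ contains all
nilpotent representations of $\h$ of rank $n$.

Choose elements $g_1,\dots,g_d$ generating $G$ as a monoid. Present $\C G$ as a
quotient of the free algebra $\C\langle y_1,\dots,y_d\rangle$, with
$y_i\mapsto g_i-1$. The coordinates $X_i=\rho'(g_i)-1$ embed $Z$ in $\Mat_n^d$,
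as a closed subvariety stable under conjugation. Let $\m\subset\C[Z]$ be the
ideal of the origin.

Fix $\ell\ge2$, and take $n\ge\dim\C G/I^\ell$ as in \eqref{A5}. Since $(Z,0)$
is isomorphic to the germ of a cone, the algebra $\C[Z]/\m^\ell$ has Euler
derivations. These form an affine space on which the reductive group $\GL_n$
acts rationally, so one of them, say $\delta$, is invariant. By reductivity
again, $\delta(X_i)$ is represented by an equivariant polynomial map
\[
P_i\colon\Mat_n^d\to\Mat_n,\qquad P_i(X)=X_i+\text{terms of degree at least $2$}.
\]

Let $r\in\C\langle y\rangle$ be a relation of $\C G$. The map $r(X)$ vanishes on
$Z$. Applying $\delta$, we find that the entries of the derivative $dr_X(P(X))$
lie in $\m^\ell$. Hence this derivative agrees on $Z$ with an equivariant
polynomial map all of whose terms have degree at least $\ell$.

By Procesi's theorem \cite{Pr}, an equivariant polynomial map is a linear
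combination of words in the $X_i$, multiplied by products of traces of words.
Evaluate at the point $X\in Z$ given by the module $\C G/I^\ell$, plus a trivial
summand. At this point, the traces of all non-empty words vanish, and so do all
words of length at least $\ell$. Therefore $P_i(X)=p_i(X)$, for some
$p_i\in y_i+(y)^2$, and $dr_X(p(X))=0$.

Our module is faithful over $\C G/I^\ell$. So the derivation $y_i\mapsto p_i$ of
the free algebra descends to an Euler derivation of $\C G/I^\ell$. By
Lemma~\ref{lem=euler}, $E\cong\widehat\g$, where $\g=\gr E$.

It remains to show that $\h\to\g$ is injective. For each $n$ as in \eqref{A5},
Lemma~\ref{lem=arcs}\eqref{r2} and Proposition~\ref{prop=forward} give
\[
\R_1(\h,\theta_n)=TC_1(\V_1(G,\rho_n))=\R_1(\g,\theta_n).
\]
Thus every nilpotent representation of $\h$ factors through $\g$. The modules
$U\h/I^\ell$ separate the elements of $\h$, and so $\h=\g$. \qed

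\subsection{End of proof of Theorem~\ref{thm=A}}
Conditions \eqref{A1}, \eqref{A2}, \eqref{A3} are equivalent, by
Theorem~\ref{thm=B} for the variety of all Lie algebras. Clearly \eqref{A3}
implies \eqref{A4}, and \eqref{A2} implies \eqref{A5}. We have just shown that
each of \eqref{A4} and \eqref{A5} implies \eqref{A1}. \qed

\smallskip
The next example shows that the rank cannot be bounded.

\begin{example}\label{ex=sharp}
Fix $n\ge1$. Let $\h$ be the Lie algebra of strictly block upper triangular
matrices, with $2^{n+1}+1$ diagonal blocks of size $2$. It is generated in degree
one. By Kostant's theorem \cite{Ko}, the extreme weights of $H_2(\h)$ are the
sums $\alpha_i+s_i\alpha_j$, where $\alpha_i$ is a simple root of degree one and
$s_i\alpha_j$ is another root of $\h$. No two simple roots of degree one are
adjacent, so these sums have degree two. Thus $\h$ is quadratic.

The derived subalgebra $\h^{(n+1)}$ is the non-zero component of degree
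$2^{n+1}$. Let $G$ be a finitely generated nilpotent group with Malcev Lie
algebra $\g=\h/\h^{(n+1)}$. Then $\h(G)=\h$. Hence $G$ is not $1$-formal,
although it is formal with respect to metabelian Lie algebras.

Now let $\BB\subseteq\GL_n(\C)$, and let $\rho$ be arbitrary. By Lie's theorem,
the image of $\h$ under any homomorphism to $\bb$ has derived length at most $n$.
So every homomorphism $\h\to V\rtimes_\theta\bb$ factors through $\g$, whence
$\R_k(\h,\theta)=\R_k(\g,\theta)$. By Proposition~\ref{prop=forward}, the germs
of $\V_k(G,\rho)$ and $\R_k(G,\theta)$ are isomorphic, and \eqref{eq=tcf} holds.
\end{example}

\section{Alexander invariants of quasi-K\"ahler groups}\label{sec=alex}

In this section we prove Theorem~\ref{thm=C}. The main point is a
group-theoretic lemma, which takes the place of formality.

\subsection{Finitely generated kernels}
Let $\T_G=\Hom(G,\C^*)$. The module $B_G$ is finitely generated over
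$\C G_{\ab}$. For $\chi\ne1$ in $\T_G$, inflation and restriction give
$H^1(G,\C_\chi)=\Hom_{\C G_{\ab}}(B_G,\C_\chi)$. So $\supp B_G$ and $\V_1(G)$
agree away from $1$.

\begin{lemma}\label{lem=fg}
Let $N$ be a finitely generated normal subgroup of $G$, and $\Pi=G/N$. Then the
support of the kernel of the epimorphism $B_G\to B_\Pi$ meets $\T_\Pi$ in a
finite set.
\end{lemma}

\begin{proof}
Replacing $G$ by $G/G''$, and $N$ by its image, we may assume $G''=1$. The
kernel in question is then $K\otimes\C$, where $K=N\cap G'$. The subgroup
$\T_\Pi\subseteq\T_G$ is defined by the ideal $J\subset\Z G_{\ab}$ generated by
the elements $g-1$, for $g\in N$. Moreover, $JK$ is the commutator subgroup
$(N,K)$.

Since $N'\subseteq K$, the finitely generated group $N/(N,K)$ is nilpotent. Its
subgroup $K/JK$ is therefore a finitely generated abelian group. Hence
$(K/JK)\otimes\C$ has finite support. By Nakayama's lemma, this support is
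$\supp(K\otimes\C)\cap\T_\Pi$.
\end{proof}

\subsection{Pencils}\label{ss=pencils}
Let $M$ be quasi-compact K\"ahler, with $G=\pi_1(M)$. A holomorphic surjection
$f\colon M\to C$ onto a smooth curve is \emph{admissible} if it extends to a map
with connected fibers between smooth compactifications, with normal crossing
boundary.

Outside a finite set $\Delta\subset C$, such a map is a locally trivial
fibration, whose fiber is connected and has finitely generated fundamental
group. The image $N_f$ of this group in $G$ is normal. The quotient
$\Pi_f=G/N_f$ is the \emph{orbifold group} of $f$. It is obtained from
$\pi_1(C\setminus\Delta)$ by killing the $m_p$-th power of a loop around each
$p\in\Delta$, where $m_p$ is the multiplicity of the fiber over $p$; see for
instance \cite{ACM}. The kernel of $\Pi_f\to\pi_1(C)$ is thus normally generated
by torsion elements. So these two groups have the same Chen ranks, and
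$f^*\T_{\pi_1(C)}$ is the identity component of $\T_{\Pi_f}$.

We use the following result of Arapura
\cite[Theorem~V.1.6, Proposition~V.1.7]{A}. Every positive-dimensional component
of $\V_1(G)$ has the form $\chi_0\cdot f^*\T_{\pi_1(C)}$, for an admissible map
$f\colon M\to C$ and a character $\chi_0$. If the component contains $1$, then
$C$ has negative Euler characteristic.

\begin{lemma}\label{lem=pencils}
There are finitely many admissible maps $f_\alpha$, with orbifold groups
$\Pi_\alpha=G/N_\alpha$, such that $\V_1(G)\setminus\bigcup_\alpha\T_{\Pi_\alpha}$
is finite, and $\T_{\Pi_\alpha}\cap\T_{\Pi_\beta}$ is finite for
$\alpha\ne\beta$.
\end{lemma}

\begin{proof}
Consider a component $\chi_0\cdot f^*\T_{\pi_1(C)}$ as above, and suppose
$\chi_0$ is non-trivial on $N_f$. For $\chi\in f^*\T_{\pi_1(C)}$, the space
$H^1(G,\C_{\chi_0\chi})$ then embeds in the $\chi^{-1}$-eigenspace of $G$ on
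$H^1(N_f,\C_{\chi_0})$. The latter space is finite-dimensional, so only finitely
many $\chi$ can occur, a contradiction. Hence the component lies in $\T_{\Pi_f}$.

By Lemma~\ref{lem=fg}, $B_{\Pi_f}$ is infinite-dimensional, so $\Pi_f$ is not
virtually abelian. It is therefore a lattice in $\mathrm{PSL}_2(\RR)$. In such a
group, every non-trivial, finitely generated normal subgroup has finite index
\cite{Gr}.

Choose one map $f$ for each positive-dimensional component, and keep one of them
for each subgroup $N_f$ that occurs. If $\alpha\ne\beta$, we may assume
$N_\alpha\not\subseteq N_\beta$. The image of $N_\alpha$ in $\Pi_\beta$ then has
finite index. So $G/N_\alpha N_\beta$ is finite, and so is its character group
$\T_{\Pi_\alpha}\cap\T_{\Pi_\beta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm=C}}
Set $B=B_G$, $B_\alpha=B_{\Pi_\alpha}$, and $B^*=\bigoplus_\alpha B_\alpha$. Let
$\Phi\colon B\to B^*$ be the natural map.

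Part \eqref{C1}. The support of $\ker\Phi$ meets each $\T_{\Pi_\alpha}$ in a
finite set, by Lemma~\ref{lem=fg}. Hence it is finite, by
Lemma~\ref{lem=pencils}. Each $B_\alpha$ is a quotient of $B$ supported on
$\T_{\Pi_\alpha}$. So the cokernel of $\Phi$ is supported on the pairwise
intersections of these groups, which are finite. Finitely generated modules with
finite support are finite-dimensional.

Part \eqref{C2}. By a result of Massey \cite{Ma}, we have
$\vartheta_{q+2}(G)=\dim I^qB/I^{q+1}B$, and similarly for $\Pi_\alpha$. We may
localize at the maximal ideal $I\subset\C G_{\ab}$.

The graded module $\gr B_\alpha$ is a quotient of $\gr B$, supported on the
subspace $H^1(\Pi_\alpha,\C)$ of $H^1(G,\C)$. These subspaces meet pairwise only
at $0$. So the cokernel of $\gr\Phi$ is supported at $0$, and vanishes in large
degrees. By Nakayama's lemma, $\Phi(I^qB)=I^qB^*$ for $q\gg0$. Since $\ker\Phi$
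has finite length, the Artin--Rees lemma gives $\ker\Phi\cap I^qB=0$ for $q\gg0$.
Therefore $I^qB\cong I^qB^*$ for $q\gg0$, and
\[
\vartheta_q(G)=\sum_\alpha\vartheta_q(\Pi_\alpha)
=\sum_\alpha\vartheta_q(\pi_1(C_\alpha)).
\]

Curves of non-negative Euler characteristic have abelian fundamental group, and
do not contribute. By Arapura's theorem and Lemma~\ref{lem=pencils}, the other
curves $C_\alpha$ correspond bijectively to the positive-dimensional components
of $\V_1(G)$ through $1$, and the dimension of the component is $b_1(C_\alpha)$.
The explicit formula now follows from the known Chen ranks of free groups and
surface groups \cite{Ch,PS}. \qed

\section{Quasi-K\"ahler groups over number fields}\label{sec=serre}

In this section we prove Theorem~\ref{thm=D}. The group $G_F$ is the central
extension of $H=\OO\oplus\OO^2$ by $\OO^2$ with commutator form
\[
\beta((x,y),(x',y'))=xy'-x'y .
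\]

\subsection{Realization}
Suppose $F$ is totally imaginary, and choose $\iota\in F\otimes\RR$ with
$\iota^2=-1$. The operator $(x,y)\mapsto(\iota x,-\iota y)$ is a complex
structure on $H\otimes\RR$, and it preserves $\beta$. Let $T=(H\otimes\RR)/H$ be
the resulting complex torus.

The components $\beta_j$ of $\beta$, in a $\Z$-basis of $\OO^2$, are integral
classes of type $(1,1)$ on $T$. So they are the Chern classes of holomorphic line
bundles $L_j$. Let $M$ be the fiber product over $T$ of the associated
$\C^*$-bundles. Central extensions of $H$ by a free abelian group are classified
by their commutator forms, so $\pi_1(M)\cong G_F$. The fiber product of the
bundles $\mathbb P(L_j\oplus\C)$ is a compact K\"ahler manifold, in which $M$ is
the complement of a normal crossing divisor. This proves Part~\eqref{D1}.

If $F$ contains a CM field $F_0$, choose $\iota\in F_0\otimes\RR$. Then $T$ is
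isogenous to a product of tori with complex multiplication by $F_0$, and these
are abelian varieties. Hence $M$ is quasi-projective. This proves one implication
in Part~\eqref{D2}.

\subsection{The obstruction}
Suppose now that $G_F=\pi_1(M)$, with $M$ smooth and quasi-projective. Set
$V=H_1(M,\Q)=F\oplus Y$, where $Y=F^2$. Let $K\subset\bigwedge^2V$ be the kernel
of $\beta$, which is the image of the comultiplication. We need two results from
Hodge theory.

By Deligne \cite{De}, $V$ carries a mixed Hodge structure with weights $-1$ and
$-2$, and $\gr^W_{-1}V$ is polarizable. Furthermore, $K$ is a mixed Hodge
substructure of $\bigwedge^2V$. So $K_\C$ is stable under the torus which defines
Deligne's bigrading of $V_\C$.

By Morgan \cite[Theorem~9.4, Corollary~10.3]{Mo}, there is a grading of $V_\C$,
splitting the weight filtration, such that $E_{G_F}$ is the completion of
$\bL(V_\C)/J$. Here $J$ is generated by homogeneous elements of weights $-2$,
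$-3$ and $-4$. Since $G_F$ is two-step nilpotent, $J=K_\C\oplus\bL^{\ge3}(V_\C)$.
In particular, $K_\C$ is homogeneous for this grading.

Decompose $V_\C=\bigoplus_\sigma V_\sigma$ and $Y_\C=\bigoplus_\sigma Y_\sigma$
according to the embeddings $\sigma\colon F\to\C$. Then $\dim V_\sigma=3$ and
$\dim Y_\sigma=2$.

\begin{lemma}\label{lem=stab}
A connected algebraic subgroup of $\GL(V_\C)$ which preserves $K_\C$ also
preserves each $V_\sigma$ and each $Y_\sigma$.
\end{lemma}

\begin{proof}
Such a group preserves the rank of the map $\beta(v,\cdot)$. This rank is a sum
over $\sigma$, in which $v_\sigma$ contributes $2$ if $v_\sigma\notin Y_\sigma$,
and $1$ if $v_\sigma\in Y_\sigma\setminus\{0\}$. So the $Y_\sigma$ are the
irreducible components of the locus of rank at most $1$. The $V_\sigma$ are among
the irreducible components of the locus of rank at most $2$.
\end{proof}

\begin{lemma}\label{lem=weight}
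In Morgan's grading, each line $V_\sigma/Y_\sigma$ has weight $-1$.
\end{lemma}

\begin{proof}
The spaces $V_\sigma$ and $Y_\sigma$ are homogeneous, by Lemma~\ref{lem=stab}.
Suppose $x\in V_\sigma\setminus Y_\sigma$ has weight $-2$. Form the graded Lie
algebra
\[
\mathfrak f=\C x\ltimes\big(Y_\sigma\otimes\C[s]/(s^3)\big),
\]
where $x$ acts as multiplication by $s$, and $s$ has weight $-2$. Let
$\psi\colon\bL(V_\C)\to\mathfrak f$ be the graded homomorphism which is the
identity on $V_\sigma$, and kills the other summands of $V_\C$.

Modulo the central ideal $Y_\sigma s^2$, the map $\psi$ kills $K_\C$ and
$\bL^{\ge3}(V_\C)$. Thus $\psi(J)\subseteq Y_\sigma s^2$. This space has weights
at most $-5$, so $\psi$ kills the generators of $J$, and $\psi(J)=0$. But for
$0\ne y\in Y_\sigma$, the element $[x,[x,y]]$ of $J$ is sent to $ys^2\ne0$, a
contradiction.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm=D}}
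By Lemma~\ref{lem=weight}, $W_{-2}V\subseteq Y$. Apply Lemma~\ref{lem=stab} to
Deligne's torus. It shows that $Q=V/Y$ is a quotient Hodge structure of
$\gr^W_{-1}V$, hence polarizable. It also shows that each line
$V_\sigma/Y_\sigma$ has pure Hodge type. So $F$ is contained in the algebra $D$
of Hodge endomorphisms of $Q$.

Since $\dim_FQ=1$, the field $F$ is its own commutant in $\End_\Q(Q)$. It follows
that the center $F_0$ of $D$ is a subfield of $F$, and that the complex structure
of $Q_\RR$ lies in $F\otimes\RR$. This complex structure commutes with $D$, so it
lies in $F_0\otimes\RR$. Hence $F_0$ has no real place. The Rosati involution
restricts to a positive involution of $F_0$, so $F_0$ is either totally real or
CM. We conclude that $F_0$ is a CM field, which proves Part~\eqref{D2}.

Finally, the polynomial $t^4+t+1$ has no real root. It is irreducible modulo $2$,
and has an irreducible cubic factor modulo $3$. So its Galois group is $S_4$, and
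$F=\Q[t]/(t^4+t+1)$ has no quadratic subfield. In particular, $F$ is not CM, and
it contains no CM field. \qed

\begin{example}
For this quartic field $F$, the groups $G_F$ and $G_{\Q(\zeta_5)}$ have the same
real Malcev Lie algebra, since both fields become $\C^2$ over $\RR$. By
Proposition~\ref{prop=forward}, the germs at $1$ of their relative characteristic
varieties are isomorphic, for all $\BB$, $\rho$ and $k$. Only the second group is
quasi-projective. Thus these germs decide $1$-formality, by Theorem~\ref{thm=A},
but they cannot decide Serre's question, even among quasi-K\"ahler groups.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFRS1} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
\emph{Reduced resonance schemes and Chen ranks},
J. Reine Angew. Math. \textbf{814} (2024).

\bibitem{AFRS2} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
\emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

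\bibitem{AFRS3} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu,
\emph{Suciu's conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{A} D.~Arapura,
\emph{Geometry of cohomology support loci for local systems. I},
J. Algebraic Geom. \textbf{6} (1997).

\bibitem{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in, D.~Matei,
\emph{Characteristic varieties of quasi-projective manifolds and orbifolds},
Geom. Topol. \textbf{17} (2013).

\bibitem{Ar} M.~Artin, \emph{On the solutions of analytic equations},
Invent. Math. \textbf{5} (1968).

\bibitem{BR} N.~Budur, M.~Rubi\'o,
\emph{$L_\infty$ pairs and applications to singularities},
Adv. Math. \textbf{354} (2019).

\bibitem{BW} N.~Budur, B.~Wang,
\emph{Cohomology jump loci of differential graded Lie algebras},
Compos. Math. \textbf{151} (2015).

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud, F.~Wierstra,
\emph{Lie, associative and commutative quasi-isomorphism},
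Acta Math. \textbf{233} (2024).

\bibitem{Ch} K.-T.~Chen, \emph{Integration in free groups},
Ann. of Math. \textbf{54} (1951).

\bibitem{CHL} B.~Claudon, A.~H\"oring, H.-Y.~Lin,
\emph{The fundamental group of compact K\"ahler threefolds},
Geom. Topol. \textbf{23} (2019).

\bibitem{CS} D.~Cohen, H.~Schenck, \emph{Chen ranks and resonance},
Adv. Math. \textbf{285} (2015).

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge. II},
Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{DP} A.~Dimca, \c{S}.~Papadima,
\emph{Non-abelian cohomology jump loci from an analytic viewpoint},
Commun. Contemp. Math. \textbf{16} (2014).

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima, A.~Suciu,
\emph{Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009); arXiv:0902.1250.

\bibitem{GM} W.~Goldman, J.~Millson,
\emph{The deformation theory of representations of fundamental groups of compact
K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988).

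\bibitem{Gr} L.~Greenberg, \emph{Discrete groups of motions},
Canad. J. Math. \textbf{12} (1960).

\bibitem{JL} T.~Jiang, J.~Li,
\emph{Projective realizations of K\"ahler groups}, arXiv:2611.39577.

\bibitem{KM} M.~Kapovich, J.~Millson,
\emph{On representation varieties of Artin groups, projective arrangements and
the fundamental groups of smooth complex algebraic varieties},
Publ. Math. IH\'ES \textbf{88} (1998).

\bibitem{Ko} B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. \textbf{74} (1961).

\bibitem{Li} A.~Libgober,
\emph{First order deformations for rank one local systems with a non-vanishing
cohomology}, Topology Appl. \textbf{118} (2002).

\bibitem{Ma} W.~Massey, \emph{Completion of link modules},
Duke Math. J. \textbf{47} (1980).

\bibitem{Mo} J.~Morgan,
\emph{The algebraic topology of smooth algebraic varieties},
Publ. Math. IH\'ES \textbf{48} (1978).

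\bibitem{vN} J.~von Neumann, \emph{Continuous geometry},
Princeton Univ. Press, 1960.

\bibitem{PS} \c{S}.~Papadima, A.~Suciu, \emph{Chen Lie algebras},
Int. Math. Res. Not. (2004), no.~21.

\bibitem{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. \textbf{19} (1976).

\bibitem{Q} D.~Quillen, \emph{Rational homotopy theory},
Ann. of Math. \textbf{90} (1969).

\bibitem{Sa} B.~Saleh,
\emph{Noncommutative formality implies commutative and Lie formality},
Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem{Su1} A.~Suciu,
\emph{Fundamental groups of line arrangements: enumerative aspects},
Contemp. Math. \textbf{276} (2001).

\bibitem{Su2} A.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs},
arXiv:2604.24986.

\bibitem{Su3} A.~Suciu,
\emph{Formality of finite abelian covers and Jordan blocks of the monodromy},
arXiv:2611.25421.

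\bibitem{SW} A.~Suciu, H.~Wang,
\emph{Taylor expansions of groups and filtered-formality}, arXiv:1905.10355.

\bibitem{S} D.~Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem{V1} C.~Voisin,
\emph{On the homotopy types of compact K\"ahler and complex projective
manifolds}, Invent. Math. \textbf{157} (2004).

\bibitem{V2} C.~Voisin,
\emph{On the homotopy types of K\"ahler manifolds and the birational Kodaira
problem}, J. Differential Geom. \textbf{72} (2006).

\end{thebibliography}

\end{document}
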